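\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{mdframed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\rank}{\mathrm{rank}}

\title{Which Distances Admit Sublinear Time Low-Rank Approximation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the $n\times n$ matrix of pairwise distances among $n$ points. If the distance is of negative type, a relative error rank-$k$ approximation of $A$ can be found from $\widetilde O(nk/\epsilon)$ entries. We prove a converse. Consider any family of symmetric matrices that is closed under sums and under selecting or repeating points. Either the family is conditionally definite, and $\widetilde O(n)\,\poly(k/\epsilon)$ time suffices, or $\Omega(n^2)$ entries must be read already for $k=\mathrm{polylog}(n)$, whatever the approximation factor and the output rank. Edit distance, earth mover's distance, the nuclear norm and graph metrics all fall on the hard side. We then settle the $\ell_p$ metrics, to which this dichotomy does not apply directly. The threshold is exactly $p=2$: for every $p>2$, $\Omega(n^2)$ entries are needed at rank $(\log n)^{O(\log\log\log n)}$. The same holds in every Banach space of cotype index greater than $2$. Finally, we prove a dichotomy for additive error, where the dividing condition is a relaxed triangle inequality.
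\end{abstract}

\section{Introduction}

A distance or kernel matrix is often available only through a routine that evaluates one entry at a time. Evaluating all $n^2$ entries can be far more expensive than anything done with the matrix afterwards. It is therefore important to know when a good low-rank approximation can be found from a small number of entries. Two guarantees are standard. Writing $A_k$ for a best rank-$k$ approximation of $A$, the \emph{additive error} guarantee of \cite{fkv} asks for a rank-$k$ matrix $\widehat A$ with
\begin{equation}\label{eq:add}
\|A-\widehat A\|_F^2\le \|A-A_k\|_F^2+\epsilon\|A\|_F^2,
\end{equation}
and the stronger \emph{relative error} guarantee asks for
\begin{equation}\label{eq:rel}
\|A-\widehat A\|_F^2\le (1+\epsilon)\|A-A_k\|_F^2 .
\end{equation}

For general matrices both require $\Omega(n^2)$ queries. Musco and Woodruff \cite{mw} achieved \eqref{eq:rel} in $\widetilde O(n)\,\poly(k/\epsilon)$ time for positive semidefinite (PSD) matrices. Bakshi and Woodruff \cite{bw} achieved \eqref{eq:add} in sublinear time for every metric, and a bicriteria form of \eqref{eq:rel} for squared Euclidean distances. Indyk, Vakilian, Wagner and Woodruff \cite{ivww} sharpened the additive result and proved an $\Omega(nk/\epsilon)$ lower bound. Bakshi, Chepurko and Woodruff \cite{bcw} achieved \eqref{eq:rel} with $\widetilde O(nk/\epsilon)$ queries for PSD matrices and for all distances of \emph{negative type}, meaning that $v^TAv\le0$ whenever $\sum_i v_i=0$. By Schoenberg's work \cite{sch}, this covers $\ell_p$ for $1\le p\le2$.

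All of these relative error algorithms work by finding a PSD matrix inside the problem. They say nothing about $\ell_3$, edit distance or earth mover's distance. The known lower bounds do not settle these cases either. The quadratic bound of \cite{bw} concerns $\ell_\infty$ distances between two \emph{different} point sets, and it hides one unusual entry in the all-ones matrix. For the distances within a single point set this argument breaks down, because the diagonal must be zero. Zeroing the diagonal of the all-ones matrix raises the optimal error to $n-k$, and the hidden entry no longer matters. To our knowledge, $\Omega(nk/\epsilon)$ is the best published lower bound for the symmetric distance matrices of any metric.

Is negative type an artifact of the known algorithms, or is it necessary? What happens in $\ell_p$ for $p>2$? And which structure is needed for additive error? We answer these three questions.

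\subsection{Our Results}

We call a collection of real symmetric matrices a \emph{family} if it is closed under selecting, reordering and repeating indices. The matrices generated by any symmetric distance or kernel form a family. A family is \emph{sum-closed} if it also contains the sum of any two of its members of equal size. Every family defined by homogeneous linear inequalities is sum-closed, for instance the PSD matrices, the metrics, and the distances of negative type. So is the family generated by any distance that adds up when two instances are placed side by side. A family is \emph{definite} if, for one sign $\sigma\in\{\pm1\}$, we have $\sigma v^TAv\ge0$ for all members $A$ and all $v$ with $\sum_iv_i=0$. For distances this is the same as negative type.

Our main result (Theorem~\ref{thm:main}) classifies all sum-closed families. If the family is definite, then \eqref{eq:rel} can be achieved in $\widetilde O(n)\,\poly(k/\epsilon)$ time. If it is not, then every algorithm reads at least $n^2/4$ entries for some $k=\mathrm{polylog}(n)$. The lower bound holds for every approximation factor and for outputs of any rank. So a single violation of negative type, however small, rules out $n^{2-\delta}\,\poly(k)$ queries for every $\delta>0$. Examples with five or six points give quadratic lower bounds for edit distance, planar earth mover's distance, the nuclear norm and graph metrics. For a norm closed under $\ell_1$-sums, such an algorithm exists if and only if the norm embeds isometrically into $L_1$. This is an analogue, for low-rank approximation, of the equivalence between sketching and embedding proved by Andoni, Krauthgamer and Razenshteyn \cite{akr}.

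Our second result (Theorem~\ref{thm:lp}) concerns $\ell_p$, where the $p$-th powers of distances add but the distances themselves do not. For every fixed $p>2$ we show that $n^2/4$ entries must be read for some $k=(\log n)^{O(\log\log\log n)}$. The range $p\le 2$ handled by \cite{bcw} is thus exactly the range in which $n^{2-\delta}\,\poly(k)$ queries suffice. The hard instances are nearly equilateral, so being close to Euclidean does not help. They also embed isometrically into every Banach space of cotype index greater than $2$ (Corollary~\ref{cor:cotype}).

Our third result (Theorem~\ref{thm:add}) is a dichotomy for additive error. A sum-closed family admits \eqref{eq:add} in $n\,\poly(k/\epsilon)$ time if it satisfies a relaxed triangle inequality that includes the diagonal entries. Otherwise $n^2/4$ queries are needed for $k=2$ and $\epsilon=1/4$. The two structural properties used in \cite{bw}, the triangle inequality and negative type, are in this sense the only ones available.

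The algorithmic halves of these theorems are short extensions of \cite{mw,bw,ivww,bemt}; the contribution lies in the lower bounds. These are proved in the entry query model, where coordinates of the points are not given. Our quadratic bounds for relative error need $k$ to grow slowly with $n$, and we do not classify families for constant $k$.

\section{Technical Overview}

We write $I$ for the identity matrix ($I_q$ if its size is $q$), $J$ for the all-ones matrix, and $\circ$ for the entrywise product. For $a\ne b$ let $E^{ab}=e_ae_b^T+e_be_a^T$. A \emph{pullback} of a $t\times t$ matrix $M$ is a matrix $(M_{\phi(i),\phi(j)})_{i,j\in[n]}$, where $\phi:[n]\to[t]$ is any map. A family is then a collection of real symmetric matrices closed under pullbacks, and distinct indices may be at distance zero. We write $\cone(\CC)$ for the finite nonnegative combinations of equal-sized members of $\CC$. Algorithms may be randomized and adaptive, and may depend on the family. Arithmetic has unit cost, and $\widetilde O$ hides factors of $\mathrm{polylog}(n)$.

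Like the lower bound of \cite{bw}, ours hide a single entry. We need a matrix $B$ of low rank such that $B+cE^{ab}$ lies in the family for \emph{every} pair $a\neq b$. These two demands pull in opposite directions. For example, a PSD matrix can absorb a small change in any entry if it contains a multiple of the identity, but then it has full rank.

For a sum-closed family we meet the demands one at a time. We first build a sum $F$ of $2n$ pullbacks in which any one entry can be changed by exchanging two summands. The matrix $F$ is a combination of $I$ and $J$, so it remains to cancel $I$ by adding further members of the family. We index the points by the Boolean cube and expand $I$ in the Fourier basis. If the family is not definite, we can produce each high-degree Fourier term with either sign, at the price of creating terms of lower degree. Eliminating terms from the top down leaves only those of constant degree, and there are $\mathrm{polylog}(n)$ of them.

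For $\ell_p$ this argument controls the rank of the matrix of $p$-th powers, and taking roots destroys that control. We instead perturb the equilateral metric $J-I$. We measure perturbations in the classical norm $\gamma$ of factorization through $\ell_s$, for some $s\in(2,p)$. This norm is submultiplicative under entrywise products, so it behaves well under powers. We show that every perturbation that is small in $\gamma$ can be realized \emph{exactly} in $\ell_p$, with a threshold independent of $n$. We also show that $I$ is close in $\gamma$ to a matrix $G$ of very low rank. Then $B=J-G$ is the matrix we need. Both steps are false in Hilbert space.

To construct $G$, we encode the indices by a Reed--Solomon code and compare codewords on a random subset of the coordinates. We bound the error by letting the sampling probability be a complex number, in the spirit of Pisier's use of holomorphic semigroups \cite{pis}. This shortens the names of the indices by a constant factor. As in code concatenation, we then encode the shorter names and repeat.

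\section{Hiding a Single Entry}

\begin{definition}(Hard Family.)
A family $\CC$ is \emph{$(n,k)$-hard} if the following holds for every $\alpha\ge1$. Suppose that on each $n\times n$ input $A\in\CC$ an algorithm outputs, with probability at least $2/3$, a matrix $\widehat A$ of any rank with $\|A-\widehat A\|_F^2\le\alpha\|A-A_k\|_F^2$. Then the algorithm reads at least $n^2/4$ entries in the worst case.
\end{definition}

\begin{lemma}(Hidden Entry.)\label{lem:hide}
Let $n\ge6$, $B\in\R^{n\times n}$ and $c\ne0$, and put $A^{ab}=B+cE^{ab}$ for $a<b$. Suppose that on each input $A^{ab}$ an algorithm outputs, with probability at least $2/3$, a matrix $\widehat A$ with $\|A^{ab}-\widehat A\|_F<|c|$. Then it reads at least $n^2/4$ entries in the worst case.
\end{lemma}
\begin{proof}
Let the algorithm make at most $Q$ queries. Fix its random choices so that it succeeds on at least two thirds of the inputs, and run it on $B$ for at most $Q$ queries. If this run reads neither $(a,b)$ nor $(b,a)$, then the run on $A^{ab}$ is identical. Distinct inputs are at Frobenius distance $2|c|$, so one output is correct for at most one of them. Hence $Q+1\ge\frac23\binom n2$, which gives $Q\ge n^2/4$ for $n\ge6$.
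\end{proof}

The next lemma makes room for a hidden entry in a sum-closed family.

\begin{lemma}(Exchange.)\label{lem:exchange}
Let $\CC$ be a sum-closed family, let $M\in\CC$, and let $x,y,z$ be indices of $M$, not necessarily distinct. Put $c=M_{xy}-M_{xz}-M_{yz}+M_{zz}$. For every $n\ge2$ there is an $n\times n$ matrix $F\in\mathrm{span}\{I,J\}$ such that $F+cE^{ab}\in\CC$ for all $a\ne b$, and
\[
\|F\|_F\le 2n^2\max\{|M_{xx}|,|M_{yy}|,|M_{zz}|,|M_{xz}|,|M_{yz}|\}.
\]
\end{lemma}
\begin{proof}
We use pullbacks of $M$ in which every index not mentioned is sent to $z$. Let $U^a$ send $a$ to $x$, let $V^b$ send $b$ to $y$, let $W^{ab}$ do both, and let $Z$ do neither. Then
\[
W^{ab}+Z=U^a+V^b+cE^{ab}.
\]
Indeed, outside row and column $b$ we have $W^{ab}=U^a$ and $Z=V^b$. Outside row and column $a$ we have $W^{ab}=V^b$ and $Z=U^a$. At $(a,b)$ and $(b,a)$ the identity is the definition of $c$.

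Let $F=\sum_{a\in[n]}(U^a+V^a)$. This matrix is invariant under permutations of the indices, so it lies in $\mathrm{span}\{I,J\}$. Replacing the summands $U^a$ and $V^b$ by $W^{ab}$ and $Z$ shows that $F+cE^{ab}\in\CC$. The entries of each of the $2n$ summands of $F$ are among the five listed entries of $M$, which gives the norm bound.
\end{proof}

\section{Cancelling the Identity}

For $S\subseteq[d]$ let $\chi_S(x)=\prod_{i\in S}x_i$. Let $X_S$ be the rank-one matrix indexed by $\{\pm1\}^d$ with entries $\chi_S(x)\chi_S(y)$. Then $J=X_\emptyset$ and $I=2^{-d}\sum_SX_S$.

\begin{lemma}(Isolating a Parity.)\label{lem:parity}
Let $\CC$ be a family that is not definite. There is an integer $r\ge2$, depending only on $\CC$, with the following property. For every $d$, every $S\subseteq[d]$ with $|S|\ge r$, and every $\sigma\in\{\pm1\}$, the set $\cone(\CC)$ contains a matrix of the form
\[
\sigma X_S+\sum_{T\subsetneq S}c_TX_T,\qquad c_T\in\R .
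\]
\end{lemma}
\begin{proof}
For each sign $\sigma$ there are $M\in\CC$, say of size $t$, and $v\in\R^t$ with $\sum_av_a=0$ and $\sigma v^TMv>0$. The inequality is strict, so we may take $v$ rational, and then integral. Let $N$ be the sum of the positive entries of $v$. Choose $r\ge2$ so that $2^{r-1}\ge N$ for both signs, and now fix $\sigma$.

Define $\phi:\{\pm1\}^r\to[t]$ as follows. If $v_a>0$, send $v_a$ points with $\chi_{[r]}=1$ to $a$. If $v_a<0$, send $|v_a|$ points with $\chi_{[r]}=-1$ to $a$. There remain $2^{r-1}-N$ points of each parity, and we send all of them to the index $1$. In the Fourier expansion $e_{\phi(u)}=\sum_{R\subseteq[r]}\chi_R(u)\,b_R$, with $b_R\in\R^t$, the top coefficient is then $b_{[r]}=2^{-r}v$. For uniform $w\in\{\pm1\}^r$, orthogonality of the characters gives
\begin{equation}\label{eq:sym}
\Ex_w\,M_{\phi(u\circ w),\,\phi(u'\circ w)}=\sum_{R\subseteq[r]}(b_R^TMb_R)\,\chi_R(u)\chi_R(u').
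\end{equation}

Split $S$ into nonempty parts $S_1,\dots,S_r$. In \eqref{eq:sym} substitute $u=(\chi_{S_i}(x))_{i\le r}$ and $u'=(\chi_{S_i}(y))_{i\le r}$. As a matrix in $(x,y)$, the left side is an average of pullbacks of $M$. On the right side, the term $R$ is a multiple of $X_T$ with $T=\bigcup_{i\in R}S_i$. This set is a proper subset of $S$ unless $R=[r]$. The coefficient of $X_S$ is $4^{-r}v^TMv$, which has sign $\sigma$. Dividing by its absolute value finishes the proof.
\end{proof}

\begin{lemma}(Indefinite Families Are Hard.)\label{lem:indef}
Let $\CC$ be a sum-closed family that is not definite, and let $r$ be as in Lemma~\ref{lem:parity}. For every $n\ge6$, the family is $(n,k)$-hard for $k=(\lceil\log_2n\rceil+1)^{r-1}+2$.
\end{lemma}
\begin{proof}
Take $M\in\CC$ and $v$ with $\sum_xv_x=0$ and $v^TMv\ne0$. For any index $z$ we have $v=\sum_xv_x(e_x-e_z)$. Hence $c=(e_x-e_z)^TM(e_y-e_z)\ne0$ for some $x,y$. Lemma~\ref{lem:exchange} gives $F=\mu I+\nu J$ with $F+cE^{ab}\in\CC$ for all $a\neq b$.

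Let $d=\lceil\log_2n\rceil$, and expand the $2^d\times2^d$ matrix $\mu I+\nu J$ in the matrices $X_S$. Go through the sets with $|S|\ge r$ in order of decreasing size. For each, add a nonnegative multiple of a matrix from Lemma~\ref{lem:parity} that cancels the current coefficient of $X_S$. The only other coefficients that change are those of proper subsets of $S$, so no earlier cancellation is undone. At the end only sets with $|S|<r$ remain, and there are at most $(d+1)^{r-1}=k-2$ of them. Now restrict to any $n$ points of the cube. We obtain $M_1,\dots,M_\ell\in\CC$ and $\lambda_1,\dots,\lambda_\ell>0$ (possibly with $\ell=0$) such that $B=F+\sum_i\lambda_iM_i$ has rank at most $k-2$.

The family need not be closed under real multiples, so we round. For a positive integer $N$ let
\[
A^{ab}=N(F+cE^{ab})+\sum_i\lceil N\lambda_i\rceil M_i\in\CC .
\]
This matrix is within Frobenius distance $\Delta=\sum_i\|M_i\|_F$ of $NB+NcE^{ab}$, which has rank at most $k$. Given $\alpha$, choose $N$ with $\sqrt\alpha\,\Delta<N|c|$. An $\alpha$-approximation is then at distance less than $N|c|$ from $A^{ab}$, and Lemma~\ref{lem:hide} applies with $Nc$ in place of $c$.
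\end{proof}

\section{A Dichotomy for Relative Error}

\begin{mdframed}[frametitle={Algorithm 1: Relative Error for a Definite Family.},frametitlerule=true]
\textbf{Input:} An $n\times n$ member $A$ of a definite family with sign $\sigma$, an integer $k\ge1$, and $\epsilon\in(0,1)$.
\begin{enumerate}
\item Read the first row of $A$. Define $L_{ij}=A_{i1}+A_{1j}-A_{11}$ and $P=\sigma(A-L)$.
\item Let $\delta=\epsilon^2/k$ and $k'=k+2+\lceil1/\delta\rceil$. Run the algorithm of Theorem~\ref{thm:mw} on $P$ with rank $k'$ and accuracy $\delta$, obtaining $P'$. If $k'\ge n$, read all of $P$ and set $P'=P$.
\item Form $A'=\sigma P'+L$ in factored form.
\end{enumerate}
\textbf{Output:} $\widehat A=A'_k$, in factored form.
\end{mdframed}

The algorithm follows the reduction to PSD matrices used in \cite{bw,bcw}. We include the analysis because a definite family may have an arbitrary diagonal.

\begin{lemma}(Definite Families Are Easy.)\label{lem:def}
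Algorithm 1 runs in $\widetilde O(n)\,\poly(k/\epsilon)$ time. With probability at least $9/10$ its output satisfies $\|A-\widehat A\|_F\le(1+4\epsilon)\|A-A_k\|_F$.
\end{lemma}
\begin{proof}
Since $P_{ij}=\sigma(e_i-e_1)^TA(e_j-e_1)$, the matrix $P$ is PSD. Each of its entries costs one query to $A$. The matrix $L$ has rank at most $2$, so the last step takes $O(nk'^2)$ time. This gives the running time.

Let $\tau=\|A-A_k\|_F$, and write $\sigma_i(\cdot)$ for singular values. As $\sigma(A_k-L)$ has rank at most $k+2$, we have $\|P-P_{k+2}\|_F\le\tau$, and therefore $\sigma_{k'+1}(P)^2\le\delta\tau^2$. Weyl's inequality gives $\sigma_i(P-P')\ge\sigma_{i+k'}(P)$. So when Step 2 succeeds we have, as in \cite{gu},
\[
\|A-A'\|_2^2=\|P-P'\|_2^2\le(1+\delta)\sum_{i>k'}\sigma_i(P)^2-\sum_{i>k'+1}\sigma_i(P)^2\le2\delta\tau^2 .
\]
Next, $\|A'-\widehat A\|_F\le\|A'-A_k\|_F$, and $A_k-\widehat A$ has rank at most $2k$. Expanding the squares,
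\[
\|A-\widehat A\|_F^2-\tau^2\le2\langle A-A',A_k-\widehat A\rangle\le2\sqrt{2\delta}\,\tau\sqrt{2k}\,\|A_k-\widehat A\|_F\le4\epsilon\tau\big(\|A-\widehat A\|_F+\tau\big).
\]
It follows that $\|A-\widehat A\|_F-\tau\le4\epsilon\tau$.
\end{proof}

Combining Lemmas~\ref{lem:indef} and~\ref{lem:def} and rescaling $\epsilon$, we obtain the classification.

\begin{theorem}(Relative Error Dichotomy.)\label{thm:main}
Let $\CC$ be a sum-closed family of symmetric matrices.
\begin{enumerate}
\item If $\CC$ is definite, then a rank-$k$ matrix satisfying \eqref{eq:rel} can be computed for its members in $\widetilde O(n)\,\poly(k/\epsilon)$ time, with probability at least $9/10$.
\item Otherwise there is a constant $C$ such that $\CC$ is $(n,k)$-hard for all $n\ge6$ and all $k\ge(\log_2n)^C$.
\end{enumerate}
\end{theorem}

Hardness at size $n'$ gives a lower bound of $n'^2/4$ at every larger size $n$. To see this, pad the input by repeating an index. This multiplies the optimal squared error by at most $n^2$, which is absorbed into $\alpha$. So in the second case $\Omega(\min\{n^2,2^{k^{1/C}}\})$ queries are needed for all sufficiently large $n$ and $k$.

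Closure under sums cannot be dropped. The pullbacks of one fixed finite metric space can be recovered exactly from $O(n)$ entries, whether or not the space has negative type.

\subsection{Examples}

A nonzero distance matrix has $v^TAv<0$ for some $v=e_x-e_y$. To show that a sum-closed family of distances is hard, it is therefore enough to give one configuration and weights $v$ of sum zero with $\sum_{i<j}v_iv_jA_{ij}>0$.

\begin{corollary}(Hard Distances.)
Each of the following families is $(n,k)$-hard for some $k=\mathrm{polylog}(n)$: shortest path distances among vertices of unweighted graphs; edit distance between strings over an unbounded alphabet; earth mover's distance between equal-sized multisets in the Euclidean plane; and nuclear norm distance between matrices.
\end{corollary}
\begin{proof}
\emph{Graphs.} Distances add in Cartesian products. In $K_{2,3}$, the weights $(3,3,-2,-2,-2)$ give $18+24-36>0$.

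\emph{Edit distance.} Given strings $x_i$ and $y_i$, form $x_iwy_i$, where $w$ is a long string of distinct new symbols. An optimal alignment of two such strings leaves some symbol of $w$ unedited, and so splits at that symbol. Common prefixes and suffixes do not affect edit distance, so the distances add. The strings $\mathtt{ab},\mathtt{ba}$ and $\mathtt{a},\mathtt{aba},\mathtt{bab}$ realize the metric of $K_{2,3}$. Such copies of complete bipartite graphs appear in \cite{adgir}.

\emph{Earth mover's distance.} Distances add when two configurations are placed far apart. View the two diagonals and the four sides of the unit square as two-point sets, with weights $2$ and $-1$ respectively. The two diagonals are at distance $2$, as are opposite sides. Adjacent sides are at distance $\sqrt2$, and a side is at distance $1$ from a diagonal. The sum is $8+4+4\sqrt2-16>0$.

\emph{Nuclear norm.} Distances add under block diagonal sums. Among the six $2\times2$ symmetries of an equilateral triangle, give rotations weight $1$ and reflections weight $-1$. Two of the same kind are at distance $2\sqrt3$, and two of different kinds are at distance $2$. The sum is $12\sqrt3-18>0$.
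\end{proof}

A real normed space has negative type exactly when it embeds isometrically into an $L_1$ space \cite{bdk}. Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}(Approximation and Embedding.)
Let $X$ be a real normed space that contains an isometric copy of $X\oplus_1X$. Its distance matrices admit \eqref{eq:rel} with $n^{2-\delta}\,\poly(k/\epsilon)$ queries, for some $\delta>0$, if and only if $X$ embeds isometrically into an $L_1$ space.
\end{corollary}

\section{The Threshold for $\ell_p$ Distances}

Fix $2<p<\infty$, and let $s=(p+2)/2$ and $s'=s/(s-1)$. Thus $s'<2<s<p$. Unless stated otherwise, constants in this section depend only on $p$.

\begin{definition}(Factorization Norm.)
For a complex $n\times n$ matrix $K$, let $\gamma(K)$ be the infimum of all $a$ for which there are $N$ and vectors $f_i,g_j\in\mathbb C^N$ such that, for all $i,j$,
\[
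K_{ij}=\sum_{t=1}^Nf_i(t)g_j(t),\qquad \|f_i\|_{s'}^{s'}\le a,\qquad\|g_j\|_s^s\le a .
\]
\end{definition}

We may equally use random variables on a finite probability space, with expectations in place of sums, since the probabilities can be absorbed into $f_i$ and $g_j$. H\"older's inequality gives $|K_{ij}|\le\gamma(K)$. Rescaling and concatenating the vectors shows that $\gamma$ is a norm. Tensoring them shows that
\[
\gamma(K\circ K')\le\gamma(K)\gamma(K').
\]
Pullbacks and complex conjugation do not increase $\gamma$. Finally, $\gamma(I)=\gamma(J)=1$ and $\gamma(E^{ab})\le2$.

\subsection{Approximating the Identity}

\begin{lemma}(Complex Noise.)\label{lem:disc}
There is $\rho\in(0,1]$ such that $\gamma(zJ+(1-z)I_q)\le1$ for every $q$ and every complex $z$ with $|z|\le\rho$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of $z$ for which the bound holds for every $q$. It is convex, is closed under conjugation, and contains $1$. It suffices to find a non-real $z\in\Omega$ with negative real part, because $0$ is then interior to the triangle with vertices $z,\bar z,1$.

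Let $\xi$ equal $1$ with probability $1-t$ and $2e^{\mathrm i\theta}$ with probability $t$. Put $\xi^*=\bar\xi|\xi|^{s-2}$ and $\mu=\Ex|\xi|^s=\Ex|\xi^*|^{s'}=\Ex\,\xi^*\xi$. Take independent copies $\xi_1,\dots,\xi_q$, and set $f_i=\mu^{-1/s'}\xi_i^*$ and $g_j=\mu^{-1/s}\xi_j$. The matrix $(\Ex f_ig_j)$ has unit diagonal, and its off-diagonal entries equal
\[
z=\mu^{-1}\big(1-t+2^{s-1}te^{-\mathrm i\theta}\big)\big(1-t+2te^{\mathrm i\theta}\big).
\]
Hence $z\in\Omega$. Since $s>2$, we can choose $t$ with $1/(1+2^{s-1})<t<1/3$. Then $z<0$ at $\theta=\pi$. Also $\operatorname{Im}z=\mu^{-1}t(1-t)(2-2^{s-1})\sin\theta$. So any $\theta\ne\pi$ close enough to $\pi$ gives the required point.
\end{proof}

Put $\beta=\rho/2$.

\begin{lemma}(One Compression Step.)\label{lem:step}
Let $m\ge8/\beta$ and $d\ge m^2$ be integers, and let $d'=\lfloor(1-\beta/8)d\rfloor$. There is a convex combination $G$ of at most $2^m$ pullbacks of $I_{2^{d'}}$ such that $\gamma(I_{2^d}-G)\le4e^{-\beta m/8}$.
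\end{lemma}
\begin{proof}
Let $h=\lceil\beta m/4\rceil$, $w=\lceil d/(m-h+1)\rceil$ and $q=2^w$. Then $q\ge m$. The Reed--Solomon code over $\mathbb F_q$ of length $m$ and minimum distance $h$ has $q^{m-h+1}\ge2^d$ words. Index the rows and columns by $2^d$ of them, and define
\[
K_z(x,y)=\prod_{j=1}^m\big(z+(1-z)\one[x_j=y_j]\big).
\]
Each factor is a pullback of $zJ+(1-z)I_q$. By Lemma~\ref{lem:disc}, $\gamma(K_z)\le1$ for $|z|\le\rho$.

The diagonal entries of $K_z$ are $1$, and each other entry is $z^j$ for some $j\ge h$. Hence $Q(z)=z^{-h}(K_z-I)$ is a matrix polynomial, and $\gamma(Q(z))\le2\rho^{-h}$ on the circle $|z|=\rho$. By the Poisson formula, $Q(\beta)$ is an average of the values of $Q$ on this circle. Therefore
\[
\gamma(K_\beta-I)\le2(\beta/\rho)^h=2\cdot2^{-h}\le2e^{-\beta m/8}.
\]

Let $S\subseteq[m]$ contain each coordinate independently with probability $1-\beta$. Then $K_\beta(x,y)=\Pr[x_S=y_S]$. Let $G(x,y)$ be the same probability conditioned on $|S|\le(1-\beta/2)m$. By the Chernoff bound, this event fails with probability at most $e^{-\beta m/8}$. Each matrix $(\one[x_S=y_S])_{x,y}$ is a pullback of an identity matrix, so $\gamma(K_\beta-G)\le2e^{-\beta m/8}$.

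It remains to count the bits of $x_S$ for the sets that occur in $G$. Since $m-h+1\ge(1-\beta/4)m$ and $m\le\beta d/8$,
\[
w|S|\le\frac{1-\beta/2}{1-\beta/4}\,d+m\le(1-\beta/4)d+m\le(1-\beta/8)d .
\]
So each of these at most $2^m$ matrices is a pullback of $I_{2^{d'}}$.
\end{proof}

\begin{lemma}(Recursive Compression.)\label{lem:identity}
Fix $\eta\in(0,1)$. For all large $n$ there is a real symmetric $n\times n$ matrix $G$ with unit diagonal such that $\gamma(I-G)\le\eta$ and $\rank(G)\le(\log n)^{O(\log\log\log n)}$. The implied constant depends on $p$ and $\eta$.
\end{lemma}
\begin{proof}
Let $d_0=\lceil\log_2n\rceil$, $L=\lceil(8/\beta)\ln d_0\rceil$ and $m=\lceil(8/\beta)\ln(4L/\eta)\rceil$. We maintain a convex combination of pullbacks of $I_{2^d}$, starting from $I_n$ and $d=d_0$. While $d\ge m^2$, we replace each pullback of $I_{2^d}$ by the same pullback of the matrix from Lemma~\ref{lem:step}, and replace $d$ by $d'$.

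By convexity, one round changes the matrix by at most $4e^{-\beta m/8}\le\eta/L$ in the norm $\gamma$. There are at most $L$ rounds, since $(1-\beta/8)^Ld_0\le1$. The final matrix $G$ is a convex combination of at most $2^{mL}$ pullbacks of an identity matrix of size at most $2^{m^2}$. It is thus symmetric, has unit diagonal, and has rank at most $2^{mL+m^2}$. Here $L=O(\log\log n)$ and $m=O(\log\log\log n)$.
\end{proof}

\subsection{Perturbing the Equilateral Metric}

Let $\KK$ be the convex cone generated by the matrices $(|t_i-t_j|^p)_{i,j}$ with $t\in\R^n$. The generators with $t_1=0$ and $\max_i|t_i|=1$ form a compact set whose convex hull avoids $0$, so $\KK$ is closed. By Carath\'eodory's theorem, each member of $\KK$ equals $(\|x_i-x_j\|_p^p)_{i,j}$ for points $x_i$ in $\ell_p$ of dimension $\binom n2$; see \cite{ball}.

We say that a vector $u\in\R^n_{\ge0}$ \emph{pays for} a real symmetric matrix $H$ if the matrix with zero diagonal and off-diagonal entries $u_i+u_j+H_{ij}$ belongs to $\KK$. The diagonal of $H$ plays no role. The pairs $(u,H)$ with this property form a closed convex cone. The points $u_i^{1/p}e_i$ show that every $u\ge0$ pays for $0$, so a payment can always be increased. For $f,g\in\R^n$ write $f\odot g=fg^T+gf^T$.

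\begin{lemma}(Paying for a Rectangle.)\label{lem:rect}
There is a constant $C_1$ such that for all $S,T\subseteq[n]$, $R\ge1$ and $\sigma\in\{\pm1\}$, the vector $C_1(R\,\one_S+R^{1-p}\one_T)$ pays for $\sigma\,\one_S\odot\one_T$.
\end{lemma}
\begin{proof}
Let $\lambda=2^{1-p}$. Since $\lambda<1/2$, there are independent, identically distributed biased signs $Y_1,\dots,Y_n$ with $\Pr[Y_i\ne Y_j]=\lambda$ for $i\ne j$.

Suppose first that $S$ and $T$ are disjoint. Put $Z_i=RY_i$ on $S$, $Z_i=-\sigma Y_i$ on $T$, and $Z_i=0$ elsewhere. Let $u=R^p\one_S+\one_T$. The matrix $(\Ex|Z_i-Z_j|^p)_{i,j}$ lies in $\KK$. Because $\lambda2^p=2$, its entry at $i\neq j$ equals $u_i+u_j$, unless one index is in $S$ and the other is in $T$. In that case it equals $u_i+u_j+\kappa$, where
\[
\kappa=(1-\lambda)(R+\sigma)^p+\lambda(R-\sigma)^p-R^p-1=\sigma p(1-2\lambda)R^{p-1}+O(R^{p-2}).
\]
So there are constants $R_0\ge1$ and $c_0>0$ such that $\sigma\kappa\ge c_0R^{p-1}$ for $R\ge R_0$. Dividing by $|\kappa|$ proves the claim for such $R$. For $1\le R<R_0$, use the payment for $R_0$ and enlarge the constant by a factor $R_0$.

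For general $S$ and $T$, let $U$ be a uniformly random subset of $[n]$. Off the diagonal we have $\one_S\odot\one_T=4\,\Ex[\one_{S\cap U}\odot\one_{T\setminus U}]$. The disjoint case therefore applies, at the cost of a factor $4$.
\end{proof}

\begin{lemma}(Paying for a Product.)\label{lem:product}
There is a constant $C_2$ such that for all $f,g\in\R^n$, the vector with entries $C_2(|f_i|^{s'}+|g_i|^s)$ pays for $f\odot g$.
\end{lemma}
\begin{proof}
By splitting $f$ and $g$ into positive and negative parts, it suffices to treat $\sigma f\odot g$ with $f,g\ge0$ and $\sigma=\pm1$. Take binary expansions $f=\sum_{a\in\mathbb Z}2^a\one_{S_a}$ and $g=\sum_{b\in\mathbb Z}2^b\one_{T_b}$. Consider the term $\sigma2^{a+b}\one_{S_a}\odot\one_{T_b}$. Put $\mu=2^{as'}$ and $\nu=2^{bs}$, so that $2^{a+b}=\mu^{1/s'}\nu^{1/s}$.

If $\mu\ge\nu$, apply Lemma~\ref{lem:rect} with $R=(\mu/\nu)^{1/p}$. If $\mu<\nu$, apply it with the two sets exchanged and $R=(\nu/\mu)^{1/p}$. The term is paid for by
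\[
C_1(\nu/\mu)^{1/s-1/p}\big(\mu\one_{S_a}+\nu\one_{T_b}\big)
\qquad\text{or}\qquad
C_1(\mu/\nu)^{1/s'-1/p}\big(\mu\one_{S_a}+\nu\one_{T_b}\big),
\]
respectively. Both exponents are at least $\delta=1/s-1/p>0$. So in either case it is enough to pay
\[
C_1\,2^{-\delta|as'-bs|}\big(2^{as'}\one_{S_a}+2^{bs}\one_{T_b}\big).
\]
The sum of $2^{-\delta|as'-bs|}$ over either index is bounded by a constant, uniformly in the other index. Moreover $\sum_a2^{as'}\one_{S_a}(i)\le f_i^{s'}$ and $\sum_b2^{bs}\one_{T_b}(i)\le g_i^s$. Summing over $a$ and $b$, and using that $\KK$ is closed, proves the lemma.
\end{proof}

\begin{lemma}(Isometric Embedding.)\label{lem:embed}
There is $\eta_0\in(0,1)$, independent of $n$, with the following property. If $H$ is real and symmetric, has zero diagonal, and satisfies $\gamma(H)<\eta_0$, then $J-I+H$ is the distance matrix of $n$ points in $\ell_p$.
\end{lemma}
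\begin{proof}
Choose $\eta_0<1/p$ so that $p\eta_0/(1-p\eta_0)<1/(4C_2)$. All entries of $H$ are less than $1$ in absolute value. Define $H'_{ij}=(1+H_{ij})^p-1$. Then $H'=\sum_{j\ge1}\binom pjH^{\circ j}$, and $|\binom pj|\le p^j$. Submultiplicativity gives $\gamma(H')<1/(4C_2)$.

We can thus write $H'=\sum_tf^t(g^t)^T$ with $f^t,g^t\in\mathbb C^n$, where $\sum_t|f^t_i|^{s'}$ and $\sum_t|g^t_i|^s$ are at most $1/(4C_2)$ for all $i$. Since $H'$ is real and symmetric,
\[
H'=\frac12\sum_t\big(\operatorname{Re}f^t\odot\operatorname{Re}g^t+(-\operatorname{Im}f^t)\odot\operatorname{Im}g^t\big).
\]
By Lemma~\ref{lem:product}, $H'$ is paid for by the vector with entries $C_2\sum_t(|f_i^t|^{s'}+|g_i^t|^s)\le1/2$. Hence the constant vector $1/2$ pays for $H'$. This says that there are points with $\|x_i-x_j\|_p^p=1+H'_{ij}=(1+H_{ij})^p$ for all $i\ne j$.
\end{proof}

\subsection{The Lower Bound}

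\begin{theorem}(Threshold for $\ell_p$.)\label{thm:lp}
Fix $p\in[1,\infty]$. If $p\le2$, distance matrices of points in $\ell_p$ admit \eqref{eq:rel} in $\widetilde O(n)\,\poly(k/\epsilon)$ time. If $p>2$, then for all large $n$ they are $(n,k)$-hard for some $k=(\log n)^{O(\log\log\log n)}$.
\end{theorem}
\begin{proof}
For $p\le2$ the metric has negative type \cite{sch}, and the statement is due to \cite{bcw}. Every finite metric embeds isometrically into $\ell_\infty$, so we may assume $2<p<\infty$. Let $\eta=\eta_0/4$, take $G$ from Lemma~\ref{lem:identity}, and put
\[
A^{ab}=J-G+\eta E^{ab}=J-I+H^{ab},\qquad H^{ab}=I-G+\eta E^{ab}.
\]
The matrix $H^{ab}$ is symmetric with zero diagonal, and $\gamma(H^{ab})\le3\eta<\eta_0$. By Lemma~\ref{lem:embed}, every $A^{ab}$ is an $\ell_p$ distance matrix. Its rank is at most $k=\rank(G)+3$. A relative error algorithm must therefore recover it exactly, and Lemma~\ref{lem:hide} applies.
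\end{proof}

The hard instances are stable under small perturbations, so they can be moved to other spaces. We use the fixed point argument of Brass and Dekster \cite{brass,dek}; see also \cite{kil}. The \emph{cotype index} of a Banach space is the infimum of the $q\in[2,\infty]$ for which the space has Rademacher cotype $q$.

\begin{corollary}(Banach Spaces.)\label{cor:cotype}
The lower bound of Theorem~\ref{thm:lp} holds in every infinite-dimensional real Banach space $X$ of cotype index greater than $2$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:mp}, there is $p\in(2,\infty)$ such that $X$ contains $(1+\epsilon)$-isomorphic copies of $\ell_p^N$ for all $N$ and $\epsilon>0$. If the index is infinite, we use here that every finite-dimensional normed space embeds almost isometrically into some $\ell_\infty^{N'}$.

Let $D^*$ be the entrywise $p$-th power of a hard instance $A^{ab}$. The hypothesis of Lemma~\ref{lem:embed} is an open condition, so $D^*$ is interior to $\KK$ among symmetric matrices with zero diagonal. Take a full-dimensional simplex $\Sigma\subset\KK$ with $D^*$ in its interior. Realize each vertex $D_t$ by points $x_1^t,\dots,x_n^t$. A matrix $D=\sum_t\lambda_tD_t\in\Sigma$ is then realized by the points $x_i(D)=\bigoplus_t\lambda_t^{1/p}x_i^t$. These lie in a fixed space $\ell_p^N$ and depend continuously on $D$.

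Let $T:\ell_p^N\to X$ be linear with $\|x\|\le\|Tx\|\le(1+\epsilon)\|x\|$, and put $\Phi(D)_{ij}=\|Tx_i(D)-Tx_j(D)\|^p$. As $\epsilon\to0$, $\Phi(D)-D$ tends to $0$ uniformly on $\Sigma$. For small $\epsilon$, the continuous map $D\mapsto D^*+D-\Phi(D)$ thus sends $\Sigma$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(D)=D^*$. Hence $A^{ab}$ is a distance matrix in $X$.
\end{proof}

\section{Additive Error Guarantees}

\begin{definition}(Three-Point Inequality.)
A family satisfies the \emph{three-point inequality} if there is a constant $C\ge1$ such that, for every member $A$ and all indices $x,y,z$,
\begin{equation}\label{eq:three}
|A_{xy}|\le C\big(|A_{xz}|+|A_{yz}|+|A_{xx}|+|A_{yy}|+|A_{zz}|\big).
\end{equation}
\end{definition}

Metrics, fixed positive powers of metrics, and PSD matrices all satisfy \eqref{eq:three}. The sampler below combines the random reference point of \cite{ivww} with the rejection sampling that Bhattacharjee, Epperly, Musco and Tian \cite{bemt} use for PSD matrices.

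\begin{mdframed}[frametitle={Algorithm 2: Sampling a Column by Its Squared Norm.},frametitlerule=true]
\textbf{Input:} A symmetric $n\times n$ matrix $A$ satisfying \eqref{eq:three}.
\begin{enumerate}
\item Pick $z\in[n]$ uniformly. Compute $w_x=|A_{xx}|+|A_{xz}|+|A_{zz}|$ for all $x$, and $W=\sum_xw_x^2$. If $W=0$, report that $A=0$.
\item Draw $x$ with probability $w_x^2/W$ and $y$ uniformly. Swap them with probability $1/2$.
\item Accept with probability $A_{xy}^2/\big(2C^2(w_x^2+w_y^2)\big)$. Otherwise return to Step 2.
\end{enumerate}
\textbf{Output:} The index $y$.
\end{mdframed}

\begin{theorem}(Additive Error Dichotomy.)\label{thm:add}
Let $\CC$ be a sum-closed family of symmetric matrices.
\begin{enumerate}
\item If $\CC$ satisfies the three-point inequality, then a rank-$k$ matrix satisfying \eqref{eq:add} can be computed for its members in $n\,\poly(k/\epsilon)$ time, with probability at least $9/10$.
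\item Otherwise, for $n\ge6$, $k=2$ and $\epsilon=1/4$, any algorithm that achieves \eqref{eq:add} with probability $2/3$ reads at least $n^2/4$ entries, whatever the rank of its output.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume \eqref{eq:three}. Then $A_{xy}^2\le2C^2(w_x^2+w_y^2)$. So Step 3 is well defined, and $W=0$ exactly when $A=0$. Suppose $A\neq0$. Step 2 proposes $(x,y)$ with probability $(w_x^2+w_y^2)/(2nW)$, so one round accepts $(x,y)$ with probability $A_{xy}^2/(4C^2nW)$. For every $z$, the output is therefore distributed in proportion to the squared column norms, and the expected number of rounds is $4C^2nW/\|A\|_F^2$. Also
\[
\Ex_zW\le3\Big(2\sum_xA_{xx}^2+\frac1n\|A\|_F^2\Big)\le9\|A\|_F^2 .
\]
One sample thus takes $O(C^2n)$ expected time. We draw $O(k/\epsilon^2)$ independent samples, giving up if the total time exceeds $100$ times this bound on its expectation. Theorem~\ref{thm:dkm} gives a subspace, and Theorem~\ref{thm:reg} gives the second factor. Rescaling $\epsilon$ proves the first part.

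Now suppose that \eqref{eq:three} fails for every $C$. For $C\ge 2$, take $M\in\CC$ and indices $x,y,z$ that violate it, and apply Lemma~\ref{lem:exchange}. We get $|c|\ge|M_{xy}|/2>0$ and $\|F\|_F\le2n^2|M_{xy}|/C$. For $C=40n^2$ this gives $\|F\|_F\le|c|/10$. Each matrix $A=F+cE^{ab}$ lies in $\CC$ and satisfies
\[
\|A-A_2\|_F^2+\tfrac14\|A\|_F^2\le\Big(\tfrac1{100}+\tfrac14\big(\sqrt2+\tfrac1{10}\big)^2\Big)c^2<c^2 .
\]
Lemma~\ref{lem:hide} completes the proof.
\end{proof}

\appendix
\section{Appendix}

We state the published results that are used as black boxes in the proofs.

\begin{theorem}(PSD Low-Rank Approximation \cite{mw}.)\label{thm:mw}
Given entry access to a PSD matrix $P\in\R^{n\times n}$, an integer $k$ and $\delta\in(0,1)$, one can compute in $\widetilde O(n)\,\poly(k/\delta)$ time a factored matrix $P'$ of rank at most $k$ such that $\|P-P'\|_F^2\le(1+\delta)\|P-P_k\|_F^2$ with probability at least $9/10$.
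\end{theorem}

\begin{theorem}(Sampling by Squared Norms \cite{fkv,dkm}.)\label{thm:dkm}
Draw $O(k/\epsilon^2)$ columns of a nonzero matrix $A$ independently, with probabilities proportional to their squared norms, and scale them to a common length. Let $U$ consist of the top $k$ left singular vectors of the sample. With probability at least $99/100$, $\|A-UU^TA\|_F^2\le\|A-A_k\|_F^2+\epsilon\|A\|_F^2$.
\end{theorem}

\begin{theorem}(Sampled Regression \cite{dmm}; see \cite[Theorem 2.2]{ivww} for this form.)\label{thm:reg}
Given $U\in\R^{n\times k}$ with orthonormal columns and entry access to $A\in\R^{n\times n}$, one can compute in $n\,\poly(k/\epsilon)$ time a matrix $Y$ such that $\|A-UY\|_F^2\le(1+\epsilon)\|A-UU^TA\|_F^2$ with probability at least $99/100$.
\end{theorem}

\begin{theorem}(Maurey--Pisier \cite{mp}.)\label{thm:mp}
An infinite-dimensional Banach space of cotype index $q\in[2,\infty]$ contains a $(1+\epsilon)$-isomorphic copy of $\ell_q^N$ for every $N$ and every $\epsilon>0$.
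\end{theorem}

\end{document}
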